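\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.9cm]{geometry}
\usepackage{enumitem}
\usepackage{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\cN}{\mathcal N}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cS}{\mathcal S}
\newcommand{\cR}{\mathcal R}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\su}{\mathsf u}
\newcommand{\dG}{\mathrm d\Gamma}
\newcommand{\br}[1]{\langle #1\rangle}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}
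\DeclareMathOperator{\im}{Im}

\title[The light cone of the mean-field approximation]{The light cone of the mean-field approximation\\ for lattice bosons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider $N$ bosons on $\Z^d$ with on-site coupling $\lambda/N$, starting from a pure condensate. For $d\ge3$ and dispersing condensates, Lemm, Rademacher and Zhang showed that the error of the Hartree approximation at distance $\rho$ from the initial condensate is $O(N^{-1}\rho^{-\infty})$ up to time $\rho/v$, where $v>4d$. We prove a light cone with exponential decay for every dimension, coupling and condensate, and we determine its optimal speed in two regimes. For $d\ge3$ and small $\lambda\ne0$ the speed in the maximum norm is exactly $2$, and we find the exact decay rate outside the cone. As $|\lambda|\to\infty$ the speed is asymptotic to $\sqrt{8|\lambda|}/\log|\lambda|$ in every dimension. In particular, no speed independent of the coupling works for all condensates.
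\end{abstract}

\maketitle

\section{Introduction}

We consider $N\ge2$ bosons on $\Z^d$, $d\ge1$, in the mean-field scaling. On the symmetric Fock space over $\ell^2=\ell^2(\Z^d)$, the Hamiltonian is
\begin{equation}\label{H}
H=-\dG(A)+\frac{\lambda}{2N}\sum_{x\in\Z^d}a_x^*a_x^*a_xa_x,\qquad (Af)(x)=\sum_{y\sim x}f(y),\qquad\lambda\in\R.
\end{equation}
Replacing $-A$ by $-\Delta=2d-A$ would only change phases. Let $\psi_{N,t}=e^{-itH}\varphi_0^{\otimes N}$ with $\|\varphi_0\|=1$, and let $\gamma_{N,t}$ be its reduced one-particle density matrix, of trace $N$. The mean-field approximation replaces $\gamma_{N,t}$ by $Np_t$, where $p_t=|\varphi_t\rangle\langle\varphi_t|$ and $\varphi_t$ solves the Hartree equation
\begin{equation}\label{Hartree}
i\partial_t\varphi_t=h_t\varphi_t,\qquad h_t=-A+\lambda|\varphi_t|^2.
\end{equation}
At fixed time the error stays bounded as $N\to\infty$; see \cite{ES,RS}. Our subject is its distribution in space. For $X\subset\Z^d$ we study the trace norm
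\[
\cE_{N,X}(t)=\|\one_X(\gamma_{N,t}-Np_t)\one_X\|_{\rm tr},
\]
which is the supremum of $|\Tr((\gamma_{N,t}-Np_t)O)|$ over all $O=\one_XO\one_X$ with $\|O\|\le1$.

\subsection{First result: Local enhancement without dispersion}
Lemm, Rademacher and Zhang \cite[Theorem 1.1]{LRZ} discovered that this error is small far from the initial condensate. They take $d\ge3$ and assume the dispersive estimate
\begin{equation}\label{DE}\tag{DE}
\int_0^T\|\varphi_s\|_{\ell^\infty}\,ds\le c\|\varphi_0\|_{\ell^1}.
\end{equation}
They verify it for small $\lambda$, with $T=\infty$ if $d\ge4$ and with a finite $T$ if $d=3$. If $\varphi_0$ vanishes on the ball $B_{r+\rho}$, their theorem gives, for every $n$,
\begin{equation}\label{old}
\cE_{N,B_r}(t)\le C\rho^{-n}\qquad\text{for }t\le\rho/v,\quad v>4d,
\end{equation}
with $C$ depending on $\|\varphi_0\|_{\ell^1}$. Without \eqref{DE}, their bound is effective only for $t\ll\log\rho$.

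Our first result removes all assumptions on $d$, $\lambda$ and $\varphi_0$, and it gives exponential decay. If $X$ is at distance at least $\rho$ from $\supp\varphi_0$ in the maximum norm, we prove
\begin{equation}\label{new}
\cE_{N,X}(t)\le Ce^{2t(\sigma-I(\rho/t))},\qquad I(v):=\sup_{\mu\ge0}\,(\mu v-2\sinh\mu).
\end{equation}
Here $\sigma$ is any number above the growth rate of the linearized Hartree equation. That rate is at most $|\lambda|$, and it is zero under \eqref{DE}. The function $I$ vanishes on $[0,2]$, and $I(v)=v\operatorname{arcosh}(v/2)-\sqrt{v^2-4}$ for $v>2$. In particular, $I(v)\sim v\log v$ as $v\to\infty$.

\subsection{Second result: The optimal speed}
When the growth rate is zero, \eqref{new} gives the speed $2$ of a free particle. We show that neither this speed nor the function $I$ can be improved, for any $\lambda\neq0$.

An on-site interaction does not raise the maximal speed of particle transport. One might therefore expect the speed $2$, or at least the bound \eqref{old}, to hold for all condensates. This is false. An unstable condensate amplifies fluctuations exponentially in time, and the amplification can outweigh the decay outside the free cone. We show that the optimal speed is asymptotic to $\sqrt{8|\lambda|}/\log|\lambda|$ at strong coupling. Thus \eqref{new} gives the right speed in this regime too, including the constant.

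\subsection{Related literature}
The closest work is \cite{LRZ}. Propagation bounds for Bose--Hubbard Hamiltonians, such as those in \cite{SHOE,FLS,EL}, do not subtract the condensate and so do not bound $\cE_{N,X}$ uniformly in $N$. Velocity bounds for mean-field bosons with relativistic dispersion were recently obtained in \cite{BDFGL}. For one particle, exponential decay outside the cone is proved in \cite{CJWW,SW}, and \cite{CJWW} describes it by a Legendre transform like $I$.

We use several known ideas. Exponential weights go back to Combes and Thomas \cite{CT}. We count excitations as in \cite{Pic} and localize in their number in the spirit of \cite{LNSS}. Observables are transported along the linearized flow as in \cite{AKS,LR} and \cite[Section 6]{LRZ}. The standing wave behind our lower bound, and its instability, are known from the anti-continuum limit \cite{MA,PKF}. The competition between growth and spatial decay is familiar from fronts invading unstable states \cite{vS}.

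Our upper bound does not use the localization observables of \cite{LRZ}. Instead we single out one particle and treat the others as a potential acting on it. This bounds the local error by a free tail times a global error.

\subsection{Setup and assumptions}
We write $\|\cdot\|$ for Hilbert space and operator norms, and $\dist$ for distance in the maximum norm. Scalar products are linear in the second argument. We put $q_t=1-p_t$ and denote by $U(t,s)$ the unitary propagator of $h_t$.

Equation \eqref{Hartree} is an ordinary differential equation in $\ell^2$ that conserves the norm, so its solutions are global. Its linearization is
\begin{equation}\label{lin}
i\partial_tu_t=h_tu_t+2\lambda\re(\bar\varphi_tu_t)\varphi_t.
\end{equation}
Let $S(t,s)$ be the real-linear propagator of \eqref{lin} on $\ell^2$. We express our bound through constants $M\ge1$, $\sigma\ge0$ and $T\in(0,\infty]$ for which the \emph{linearized growth bound}
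\begin{equation}\label{LG}\tag{LG}
\|S(t,s)\|\le Me^{\sigma(t-s)},\qquad0\le s\le t\le T,
\end{equation}
holds. The maximal Lyapunov exponent
\[
\sigma_*=\lim_{t\to\infty}\frac1t\log\sup_{\|\varphi_0\|=1}\|S(t,0)\|
\]
exists by submultiplicativity, and $\sigma_*\ge0$ because $i\varphi_t$ solves \eqref{lin}. For each $\sigma>\sigma_*$, \eqref{LG} holds for all normalized data with $T=\infty$ and $M=M(d,\lambda,\sigma)$. The following is proved in Section \ref{secLG}.

\begin{proposition}\label{propLG}
\leavevmode
\begin{enumerate}[label=\textup{(\roman*)}]
\item \eqref{LG} always holds with $M=1$, $\sigma=|\lambda|$ and $T=\infty$. Under \eqref{DE} it holds with $\sigma=0$.
\item If $d\ge3$, there is $\lambda_0(d)>0$ such that $\sigma_*=0$ for $|\lambda|\le\lambda_0(d)$.
\item For every $d\ge1$, $\sigma_*\le(1+o(1))\sqrt{2|\lambda|}$ as $|\lambda|\to\infty$.
\end{enumerate}
\end{proposition}

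\subsection{Results}
For $t>0$ define
\[
k_t(x)=\prod_{j=1}^de^{-tI(|x_j|/t)},\qquad\Xi_t=k_t*|\varphi_0|.
\]

\begin{theorem}[Exponential local enhancement]\label{thmUp}
Let $d\ge1$, $\lambda\in\R$ and $\|\varphi_0\|=1$. Let $M,\sigma,T$ satisfy \eqref{LG}, and let $\sigma'>\sigma$. There is $C=C(d,\lambda,M,\sigma,\sigma')$ such that, for all $N\ge2$, $X\subset\Z^d$ and $0<t\le T$,
\begin{equation}\label{main}
\cE_{N,X}(t)+\br{\psi_{N,t},\dG(q_t\one_Xq_t)\psi_{N,t}}\le Ce^{2\sigma't}\|\one_X\Xi_t\|^2.
\end{equation}
If $\dist(X,\supp\varphi_0)\ge\rho$, the left side is at most $Ce^{2t(\sigma'-I(\rho/t))}$.
\end{theorem}

The proof is completed in Section \ref{secPfUp}. The second term in \eqref{main} is the local number of excitations. To state the lower bounds, let
\[
\cE(\rho,t)=\sup\bigl\{\cE_{N,X}(s):\ N\ge2,\ 0\le s\le t,\ \|\varphi_0\|=1,\ \dist(X,\supp\varphi_0)\ge\rho\bigr\}.
\]

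\begin{theorem}[Lower bounds]\label{thmLow}
Let $d\ge1$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item Let $\lambda\ne0$, $v>0$ and $v\ne2$. There is $c>0$ such that $\cE(vt,t)\ge ct^{-15}e^{-2tI(v)}$ for all large $t$.
\item Let $0<\delta<1$, let $|\lambda|$ be sufficiently large depending on $d$ and $\delta$, and let $0<v\le(1-\delta)\sqrt{8|\lambda|}/\log|\lambda|$. There is $c>0$ such that $\cE(vt,t)\ge e^{ct}$ for all large $t$.
\end{enumerate}
\end{theorem}

The two parts are proved in Sections \ref{secLow1} and \ref{secLow2}. The best speed in an estimate of type \eqref{old} that is uniform in the data is
\[
v_*(d,\lambda)=\inf\bigl\{v>0:\ \cE(vt,t)=O(t^{-n})\text{ as }t\to\infty,\text{ for every }n\bigr\}.
\]

\begin{corollary}[Optimal speed and rate]\label{cor}
\leavevmode
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $d\ge3$ and $0<|\lambda|\le\lambda_0(d)$, then $v_*=2$ and
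\[
\lim_{t\to\infty}\frac1t\log\cE(vt,t)=-2I(v)\qquad\text{for every }v>0.
\]
\item For every $d\ge1$ and $\lambda\ne0$ we have $2\le v_*<\infty$. Moreover $v_*=2+O(|\lambda|^{2/3})$ as $\lambda\to0$, and
\[
v_*(d,\lambda)=(1+o(1))\frac{\sqrt{8|\lambda|}}{\log|\lambda|}\qquad\text{as }|\lambda|\to\infty.
\]
\end{enumerate}
\end{corollary}

\begin{proof}
The function $s\mapsto sI(\rho/s)$ is nonincreasing. Theorem \ref{thmUp} therefore gives $\cE(vt,t)\le Ce^{2t(\sigma'-I(v))}$ for every $\sigma'>\sigma_*$. Hence $v_*\le(\sigma_*+2\sinh\mu)/\mu$ for every $\mu>0$. Apply Proposition \ref{propLG} with $\mu\to0$ in case (i), with $\mu=|\lambda|^{1/3}$ for small $\lambda$, and with $e^\mu=\sqrt{|\lambda|}/\log|\lambda|$ for large $|\lambda|$. Theorem \ref{thmLow} supplies the lower bounds. The limit at $v=2$ follows by monotonicity in $v$.
\end{proof}

\begin{remark}\label{rem}
\leavevmode
\begin{enumerate}[label=(\roman*)]
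\item Under \eqref{DE}, and for Euclidean balls, Theorem \ref{thmUp} improves \eqref{old} to $Ce^{-c\rho}$ for every $v>2\sqrt d$. The proof of Theorem \ref{thmLow}(i) shows that $2\sqrt d$ cannot be lowered when $d\ge2$. It uses data with $\|\varphi_0\|_{\ell^1}\le2$, which satisfy \eqref{DE} for $d\ge4$ and small $\lambda$ by \cite[Example 1]{LRZ}.
\item For $d\ge2$, the examples in Theorem \ref{thmLow}(ii) also fit the geometry of \eqref{old} and are bounded in $\ell^1$. So \eqref{old} fails for large $|\lambda|$ if \eqref{DE} is dropped.
\item Uniformity in $N$ is essential to the problem. Lemma \ref{lemW} gives $\cE_{N,X}(t)\le2N\|\one_X\Xi_t\|^2$, so the speed is at most $2$ for each fixed $N$. In Theorem \ref{thmLow} we let $N\to\infty$ at each given $t$.
\item We do not determine $v_*$ exactly at intermediate coupling, nor whether $v_*=2$ for small $\lambda$ when $d\le2$.
\end{enumerate}
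\end{remark}

\subsection{Organization of the paper}
Section \ref{secFl} derives the evolution equation of fluctuation observables. Section \ref{secLoc} reduces the local error to global quantities, which Section \ref{secGlob} bounds in terms of the linearized flow. Sections \ref{secLow1} and \ref{secLow2} contain the lower bounds. An operator estimate and the construction of some special solutions are deferred to the appendices.

\section{Fluctuation observables}\label{secFl}

We work on the $n$-particle sector $\cH_n$ with $n\in\{N-1,N\}$, on which $H$ is bounded. The coupling is $\lambda/N$ in both cases. Let $P_x$ be the projection onto the site $x$. For a bounded operator $O$ on $\ell^2$, put $\br O_t=\br{\varphi_t,O\varphi_t}$ and
\[
F_t(O)=\dG(O)-N\br O_t,\qquad\nu_{x,t}=F_t(P_x),\qquad Q_t(O)=\sum_x\bigl\{\nu_{x,t},F_t(i[P_x,O])\bigr\}.
\]
Here $\{\cdot,\cdot\}$ is the anticommutator, and sums over $x$ converge strongly. The number of excitations is $\cN_t=\dG(q_t)=F_t(q_t)$. We transport observables by the equation
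\begin{equation}\label{adj}
\partial_sO_s+i[h_s,O_s]+\lambda\sum_x\br{i[P_x,O_s]}_s\,P_x=0.
\end{equation}
If $O_s$ is a solution, so is $O_s^*$. Every solution satisfies $\|O_s\|\le e^{2|\lambda||t-s|}\|O_t\|$.

\begin{lemma}\label{lemAdj}
Let $O_s$ solve \eqref{adj}. Then
\begin{equation}\label{Heis}
\frac d{ds}\,e^{isH}F_s(O_s)e^{-isH}=\frac\lambda{2N}e^{isH}Q_s(O_s)e^{-isH}.
\end{equation}
For every solution $u_s$ of \eqref{lin},
\begin{equation}\label{dual}
\br{\varphi_s,O_su_s}+\br{u_s,O_s\varphi_s}\quad\text{is independent of }s.
\end{equation}
If $O_t$ is self-adjoint and \eqref{LG} holds, then
\begin{equation}\label{Obound}
\|O_s\|\le\bigl(1+2|\lambda|M(t-s)\bigr)e^{\sigma(t-s)}\|O_t\|,\qquad0\le s\le t\le T.
\end{equation}
\end{lemma}

\begin{proof}
On $\cH_n$ we have $H=\dG(h_s)+\frac\lambda{2N}\sum_x\nu_{x,s}^2$ up to a scalar. The Heisenberg derivative of $F_s(O_s)$ is therefore
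\[
F_s(\partial_sO_s+i[h_s,O_s])+\frac\lambda{2N}\sum_x\bigl\{\nu_{x,s},\,F_s(i[P_x,O_s])+N\br{i[P_x,O_s]}_s\bigr\},
\]
and \eqref{adj} gives \eqref{Heis}.

In the derivative of \eqref{dual}, the terms containing $h_s$ cancel. With $b=2\re(\bar\varphi_su_s)$, the rest equals $-\lambda\br{i[b,O_s]}_s-i\lambda\br{O_sb}_s+i\lambda\br{bO_s}_s=0$.

For self-adjoint $O_t$, \eqref{dual} says that $\re\br{O_s\varphi_s,u}=\re\br{O_t\varphi_t,S(t,s)u}$ for all $u$. Hence $\|O_s\varphi_s\|\le Me^{\sigma(t-s)}\|O_t\|$. The last term of \eqref{adj} has norm at most $2|\lambda|\|O_s\varphi_s\|$, and Duhamel's formula yields \eqref{Obound}.
\end{proof}

The next lemma is proved in Appendix \ref{appA}.

\begin{lemma}\label{lemQ}
There is a universal constant $C$ such that, for $\xi\in\cH_n$,
\[
\|F_t(O)\xi\|\le C\sqrt N\|O\|\,\|(\cN_t+1)^{1/2}\xi\|,\qquad\|Q_t(O)\xi\|\le CN\|O\|\,\|(\cN_t+1)\xi\|.
\]
\end{lemma}

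Let $\xi_t=e^{-itH}\xi_0$ with any $\xi_0\in\cH_n$, and let $s\le t$. Since $q_s$ solves \eqref{adj}, the two lemmas and Gr\"onwall's inequality give $\|(\cN_t+1)\xi_t\|\le e^{C|\lambda|(t-s)}\|(\cN_s+1)\xi_s\|$. Inserting this into \eqref{Heis}, we obtain for every solution of \eqref{adj}
\begin{equation}\label{transport}
\Bigl|\,\|F_t(O_t)\xi_t\|-\|F_s(O_s)\xi_s\|\,\Bigr|\le e^{C|\lambda|(t-s)}\|O_t\|\,\|(\cN_s+1)\xi_s\|.
\end{equation}

\section{Local estimate}\label{secLoc}

Let $\chi_t=e^{-itH}\varphi_0^{\otimes(N-1)}\in\cH_{N-1}$, and define
\[
\alpha(t)=\frac{|\lambda|}{\sqrt N}\int_0^t\sup_x\|\nu_{x,s}\chi_s\|\,ds,\qquad\beta(t)=|\lambda|\int_0^t\sup_x|\br{\chi_s,\nu_{x,s}\chi_s}|\,ds.
\]

\begin{theorem}[Local estimate]\label{thmLoc}
For all $t>0$ and $X\subset\Z^d$,
\[
\cE_{N,X}(t)\le2\bigl(\alpha(t)^2+\beta(t)\bigr)\|\one_X\Xi_t\|^2,\qquad\br{\psi_{N,t},\dG(q_t\one_Xq_t)\psi_{N,t}}\le4\alpha(t)^2\|\one_X\Xi_t\|^2.
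\]
\end{theorem}

We need the usual weighted estimate, for operator-valued potentials. For a weight $w>0$, write $\|f\|_w=\|wf\|$ and let $\ell^2_w$ be the corresponding space.

\begin{lemma}\label{lemW}
Suppose that $|\log w(x+e_j)-\log w(x)|\le\mu_j$ for all $x$ and $j$, and put $\Omega=2\sum_j\sinh\mu_j$. Let $V_t(x)$ be uniformly bounded self-adjoint operators on a Hilbert space $\mathcal K$, continuous in $t$. Then $i\partial_tf_t=(-A+V_t)f_t+g_t$ is well posed in $\ell^2_w(\Z^d;\mathcal K)$, and
\[
e^{-\Omega t}\|f_t\|_w\le\|f_0\|_w+\int_0^te^{-\Omega s}\|g_s\|_w\,ds.
\]
\end{lemma}

\begin{proof}
The operator $wAw^{-1}$ is bounded, and $V_t$ commutes with $w$. The anti-Hermitian part of $wAw^{-1}$ has entries $\sinh(\log w(x)-\log w(y))$ for $x\sim y$. By Schur's test its norm is at most $\Omega$. Now differentiate $\|wf_t\|^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmLoc}]
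1. We regard $\cH_N$ as a subspace of $\ell^2\otimes\cH_{N-1}=\ell^2(\Z^d;\cH_{N-1})$. On this space the $N$-particle Hamiltonian is
\[
H_N=h_t\otimes1+1\otimes H+W_t,\qquad W_t=\frac\lambda N\sum_xP_x\otimes\nu_{x,t}.
\]
It has the form $-A+V$ of Lemma \ref{lemW}. For $f\in\ell^2$ define
\[
f_t=U(t,0)f,\qquad R_t=e^{-itH_N}(f\otimes\chi_0)-f_t\otimes\chi_t,\qquad r_t(x)=\br{\chi_t,R_t(x)}.
\]
These depend linearly and continuously on $f$. We have $R_0=0$, $r_0=0$ and
\begin{align*}
i\partial_tR_t&=H_NR_t+W_t(f_t\otimes\chi_t),\\
i\partial_tr_t(x)&=(h_tr_t)(x)+\frac\lambda N\br{\nu_{x,t}\chi_t,R_t(x)}+\frac\lambda N\br{\chi_t,\nu_{x,t}\chi_t}f_t(x).
\end{align*}
Applying Lemma \ref{lemW} to $f_t$, $R_t$ and $r_t$ in turn gives
\begin{equation}\label{three}
\|f_t\|_w\le e^{\Omega t}\|f\|_w,\qquad\|R_t\|_w\le\frac{\alpha}{\sqrt N}e^{\Omega t}\|f\|_w,\qquad\|r_t\|_w\le\frac{\alpha^2/2+\beta}Ne^{\Omega t}\|f\|_w.
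\end{equation}

2. Take $f=\delta_y$ and $w(x)=\exp\sum_j\mu_j|x_j-y_j|$. The infimum of $e^{\Omega t}/w(x)$ over $\mu_j\ge0$ is $k_t(x-y)$. Summing over $y$, we find for $f=\varphi_0$ that
\begin{equation}\label{pointwise}
|\varphi_t(x)|\le\Xi_t(x),\qquad\|R_t(x)\|\le\frac\alpha{\sqrt N}\,\Xi_t(x),\qquad|r_t(x)|\le\frac{\alpha^2/2+\beta}N\,\Xi_t(x).
\end{equation}

3. For this choice of $f$ we have $\psi_{N,t}=\varphi_t\otimes\chi_t+R_t$. Therefore
\[
\gamma_{N,t}-Np_t=N\bigl(|r_t\rangle\langle\varphi_t|+|\varphi_t\rangle\langle r_t|+\Tr_{\cH_{N-1}}|R_t\rangle\langle R_t|\bigr),
\]
and $\cE_{N,X}(t)\le N(2\|\one_Xr_t\|\|\one_X\varphi_t\|+\|\one_XR_t\|^2)$. The local number of excitations equals
\[
N\|(\one_Xq_t\otimes1)R_t\|^2\le N\bigl(\|\one_XR_t\|+\|\one_X\varphi_t\|\|R_t\|\bigr)^2.
\]
Both claims now follow from \eqref{pointwise} and from \eqref{three} with $w=1$.
\end{proof}

\section{Global estimate and proof of Theorem \ref{thmUp}}\label{secGlob}

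To obtain sharp speeds, we need the many-body fluctuations to grow no faster than the linearized flow, for all $N$ and all times.

\begin{theorem}[Global estimate]\label{thmGlob}
Assume \eqref{LG} and let $\sigma'>\sigma$. Let $n\in\{N-1,N\}$ and $\xi_t=e^{-itH}\varphi_0^{\otimes n}$. There is $C=C(\lambda,M,\sigma,\sigma')$ such that, for $0\le t\le T$ and self-adjoint $O$,
\[
\br{\xi_t,(\cN_t+1)\xi_t}\le Ce^{2\sigma't},\qquad|\br{\xi_t,F_t(O)\xi_t}|\le Ce^{2\sigma't}\|O\|.
\]
\end{theorem}

\begin{proof}
In Steps 1 and 2, $\xi_t$ is an arbitrary solution in $\cH_n$, not necessarily normalized. A superscript $(1)$ means that an operator acts on the first particle.

1. Put $\nu'_x=\nu_{x,t}-P_x^{(1)}$, which does not act on the first particle, and $W=\frac\lambda N\sum_xP_x^{(1)}\nu_x'$. Then $H-h_t^{(1)}-W$ does not act on the first particle either. By symmetry,
\[
\frac d{dt}\br{\xi_t,\cN_t\xi_t}=n\br{\xi_t,i[W,q_t^{(1)}]\xi_t}\le2\sqrt n\,\|\cN_t^{1/2}\xi_t\|\,\|Wp_t^{(1)}\xi_t\|.
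\]
Moreover, $\|Wp_t^{(1)}\xi_t\|^2=\frac{\lambda^2}{N^2}\sum_x|\varphi_t(x)|^2\|p_t^{(1)}\nu_x'\xi_t\|^2$. Hence
\begin{equation}\label{count}
\frac d{dt}\|(\cN_t+1)^{1/2}\xi_t\|\le\frac{|\lambda|}{\sqrt N}\Bigl(\sup_x\|\nu_{x,t}\xi_t\|+\|\xi_t\|\Bigr).
\end{equation}

2. Fix $\tau>0$ and let $s\le t\le\min(s+\tau,T)$. We bound $\|\nu_{x,t}\xi_t\|$ by \eqref{transport} with $O_t=P_x$, using Lemma \ref{lemQ} and \eqref{Obound} for $F_s(O_s)$. Integrating \eqref{count} then gives
\begin{equation}\label{step}
\|(\cN_t+1)^{1/2}\xi_t\|\le L_\tau\|(\cN_s+1)^{1/2}\xi_s\|+\frac{C_\tau}{\sqrt N}\|(\cN_s+1)\xi_s\|.
\end{equation}
Here $L_\tau=C(\lambda,M)(1+\tau)^2e^{\sigma\tau}$, and $C_\tau\ge1$ depends only on $\lambda$ and $\tau$.

3. Now let $\xi_0=\varphi_0^{\otimes n}$. Choose $\tau$ so that $L_\tau+2\le e^{\sigma'\tau}$, and put
\[
K=N/C_\tau^2,\qquad a(t)=\|\min(\cN_t+1,K)^{1/2}\xi_t\|.
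\]
Split $\xi_s=\xi^<+\xi^>$, where $\xi^<$ is the spectral component with $\cN_s+1\le K$. Apply \eqref{step} to the evolution of $\xi^<$, and use unitarity for $\xi^>$. For $t$ as in Step 2, this gives
\[
a(t)\le(L_\tau+1)\|(\cN_s+1)^{1/2}\xi^<\|+\sqrt K\|\xi^>\|\le e^{\sigma'\tau}a(s).
\]
Since $a(0)\le1$, iteration yields $a(t)\le e^{\sigma'(t+\tau)}$. Finally, $\cN_t+1\le2N$ implies $\cN_t+1\le2C_\tau^2\min(\cN_t+1,K)$. This proves the first claim.

4. Let $O_s$ solve \eqref{adj} with $O_t=O$. By \eqref{Heis},
\[
\br{\xi_t,F_t(O)\xi_t}=(n-N)\br{O_0}_0+\frac\lambda{2N}\int_0^t\br{\xi_s,Q_s(O_s)\xi_s}\,ds.
\]
The operator $Q_s(O_s)$ is self-adjoint. Lemma \ref{lemQ} and operator monotonicity of the square root give $|Q_s(O_s)|\le CN\|O_s\|(\cN_s+1)$. The second claim follows from the first and \eqref{Obound}, since $2\sigma'>\sigma$.
\end{proof}

\subsection{Proof of Theorem \ref{thmUp}}\label{secPfUp}
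Let $\sigma''=(\sigma+\sigma')/2$. Theorem \ref{thmGlob} with $n=N-1$ and Lemma \ref{lemQ} give $\alpha(t)^2+\beta(t)\le C(1+t)^2e^{2\sigma''t}$. With Theorem \ref{thmLoc}, this proves \eqref{main}.

Suppose that $\dist(X,\supp\varphi_0)\ge\rho$. The function $I$ is convex with $I(0)=0$, so it is superadditive. Taking $\mu=1$ in its definition gives $tI(j/t)\ge j-3t$. By Young's inequality,
\[
\|\one_X\Xi_t\|\le\sum_{|x|_\infty\ge\rho}k_t(x)\le2d\,e^{-tI(\rho/t)}\Bigl(\sum_{j\in\Z}e^{-tI(|j|/t)}\Bigr)^d\le C(1+t)^de^{-tI(\rho/t)}.
\]
The powers of $1+t$ are absorbed by $e^{2(\sigma'-\sigma'')t}$.\qed

\subsection{Growth of the linearized flow}\label{secLG}
At strong coupling, only edges whose endpoints have nearly equal density contribute to the growth. The next lemma makes this precise. We write $m_t=|\varphi_t|^2$, and sums over $\{x,y\}$ run over the edges of $\Z^d$.

\begin{lemma}\label{lemStrong}
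Let $\delta>0$, and let $|\lambda|$ be sufficiently large depending on $d$ and $\delta$. Let $\varphi_t$ solve \eqref{Hartree} with $\|\varphi_0\|\le2$, and let $u_t$ solve \eqref{lin}. Suppose that a closed subspace $\mathcal V\subset\ell^2(\Z^d;\R)$ contains $\re(\bar\varphi_tu_t)$ for all $t\ge0$, and that for some $\kappa\ge0$
\begin{equation}\label{form}
2\sum_{\{x,y\}}\min(m_t(x),m_t(y))\,(\theta(x)-\theta(y))^2\le\kappa\|\theta\|^2,\qquad\theta\in\mathcal V,\ t\ge0.
\end{equation}
Then $\|u_t\|\le C(d,\lambda,\delta)\,e^{(\sqrt\kappa+\delta)\sqrt{|\lambda|}(t-s)}\|u_s\|$ for $0\le s\le t$. One can always take $\mathcal V=\ell^2(\Z^d;\R)$ and $\kappa=2\|\varphi_0\|^2$.
\end{lemma}

\begin{proof}
1. Let $b_t=2\re(\bar\varphi_tu_t)$. The on-site terms cancel in its derivative, and
\[
\partial_tb_t=j_t(u_t),\qquad j_t(u):=-2\im(\bar u\,A\varphi_t+\bar\varphi_t\,Au).
\]
Thus $\|\partial_tb_t\|\le C\|u_t\|$, while $\partial_t\|u_t\|\le2|\lambda|\|b_t\|$. It follows that $Y_t=\|u_t\|+\sqrt{|\lambda|}\|b_t\|$ satisfies
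\begin{equation}\label{crude}
Y_t\le e^{C\sqrt{|\lambda|}(t-s)}Y_s.
\end{equation}
Fix $K\ge1$ and let $\tau=K|\lambda|^{-1/2}$. We claim that, for $|\lambda|$ large depending on $d$ and $K$,
\begin{equation}\label{claim}
Y_{s+\tau}\le CK^2e^{\sqrt\kappa K}Y_s,
\end{equation}
with $C$ depending only on $d$. The growth bound follows by choosing $K$ with $CK^2\le e^{\delta K}$, iterating \eqref{claim}, and using \eqref{crude} on the last interval. To prove \eqref{claim}, take $s=0$, $Y_0=1$ and $0\le t\le\tau$. Then $Y_t=O_K(1)$.

2. Put $\theta_t=\lambda\int_0^tb_s\,ds\in\mathcal V$. Then $\|\theta_t\|\le\int_0^\tau\|\partial_s\theta_s\|\,ds=O_K(1)$. The operator $U(t,s)$ differs from a multiplication operator by at most $2d\tau$ in norm. Hence $U(t,s)(b_s\varphi_s)=b_s\varphi_t+O(\tau\|b_s\|)$, and Duhamel's formula gives
\begin{equation}\label{uapprox}
u_t=U(t,0)u_0-i\theta_t\varphi_t+O_K(|\lambda|^{-1/2}).
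\end{equation}
Let $(L_t\theta)(x)=\sum_{y\sim x}2\re(\bar\varphi_t(x)\varphi_t(y))(\theta(x)-\theta(y))$. Since $j_t(-i\theta\varphi_t)=-L_t\theta$, we obtain
\begin{equation}\label{beq}
b_t=b_0+\int_0^tj_s(U(s,0)u_0)\,ds-\int_0^tL_s\theta_s\,ds+O_K(|\lambda|^{-1}).
\end{equation}

3. Split $L_t=L_t'+L_t''$, where $L_t'$ contains the edges with $|m_0(x)-m_0(y)|\le|\lambda|^{-1/4}$. We have $|\partial_tm_t|\le C$, so $m_t=m_0+O_K(|\lambda|^{-1/2})$. By \eqref{form}, the compression of the self-adjoint operator $L_t'$ to $\mathcal V$ has norm at most $\kappa+O_K(|\lambda|^{-1/4})$.

On any other edge, $c_t=\bar\varphi_t(x)\varphi_t(y)$ satisfies
\[
\partial_tc_t=i\lambda(m_0(x)-m_0(y))c_t+O_K(|\lambda|^{1/2}).
\]
Integration gives $\int_0^tc_s\,ds=O_K(|\lambda|^{-3/4})$, uniformly in the edge. The same bound therefore holds for $\|\int_0^tL_s''\,ds\|$ and, after an integration by parts, for $\|\int_0^tL_s''\theta_s\,ds\|$.

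4. Project \eqref{beq} onto $\mathcal V$. For large $|\lambda|$, the function $B_t=\sqrt{|\lambda|}\|b_t\|$ obeys
\[
B_t\le CK+\kappa\sqrt{|\lambda|}\int_0^t\|\theta_s\|\,ds,\qquad\|\theta_t\|\le\sqrt{|\lambda|}\int_0^tB_s\,ds.
\]
Hence $B_t\le CK\cosh(\sqrt{\kappa|\lambda|}\,t)$ and $\|\theta_\tau\|\le CK^2e^{\sqrt\kappa K}$. With \eqref{uapprox}, this proves \eqref{claim}.

5. For the last assertion, let $\Sigma_a=\{x:m_t(x)>a\}$, $a>0$. The sum of $(\theta(x)-\theta(y))^2$ over all unordered pairs in $\Sigma_a$ is at most $|\Sigma_a|\|\theta\|^2$. Integrate over $a$ and use $\int_0^\infty|\Sigma_a|\,da=\|\varphi_0\|^2$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{propLG}]
By \eqref{lin}, $\partial_t\|u_t\|^2\le2|\lambda|\|\varphi_t\|_{\ell^\infty}^2\|u_t\|^2$. Thus
\begin{equation}\label{Sbasic}
\|S(t,s)\|\le\exp\Bigl(|\lambda|\int_s^t\|\varphi_\tau\|_{\ell^\infty}^2\,d\tau\Bigr),
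\end{equation}
which gives (i). Part (iii) is Lemma \ref{lemStrong} with $\kappa=2$.

For (ii) we use the bound $\|e^{itA}\|_{\ell^1\to\ell^\infty}\le C(1+|t|)^{-d/3}$ of \cite[Theorem 3]{SK}. For $d\ge3$, interpolation gives $\|e^{itA}\|_{\ell^{4/3}\to\ell^4}\le C|t|^{-1/2}$. By the Hardy--Littlewood--Sobolev inequality and the $TT^*$ argument, $a(t)=\|\varphi\|_{L^4([0,t];\ell^4)}$ satisfies $a(t)\le C+C|\lambda|a(t)^3$. For small $\lambda$, continuity yields $a(t)\le2C$ for all $t$. Then \eqref{Sbasic} gives $\|S(t,0)\|\le e^{C'\sqrt t}$, uniformly in $\varphi_0$.
\end{proof}

\section{Optimality of the rate and proof of Theorem \ref{thmLow}(i)}\label{secLow1}

We first reduce both lower bounds to statements about the linearized flow. Write $S=S(t,0)$, and let $S^-u=\frac12(Su+iS(iu))$ be its antilinear part.

\begin{lemma}\label{lemLow}
Let $g\perp\varphi_t$ be a unit vector supported in $X$, let $u\perp\varphi_0$, and put $\cE_\infty=\liminf_{N\to\infty}\cE_{N,X}(t)$. Then
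\[
|\br{g,S^-u}|\le\sqrt{\cE_\infty}\,\|u\|,\qquad|\br{g,Su}|\le2\sqrt{\cE_\infty+1}\,\|u\|.
\]
\end{lemma}

\begin{proof}
Let $O_s$ solve \eqref{adj} with $O_t=|\varphi_t\rangle\langle g|$. Then $F_t(O_t)=a^*(\varphi_t)a(g)$, and $\|a(g)\psi_{N,t}\|^2=\br{g,(\gamma_{N,t}-Np_t)g}\le\cE_{N,X}(t)$. Consequently
\[
\|F_t(O_t)\psi_{N,t}\|^2\le N\cE_{N,X}(t),\qquad\|F_t(O_t^*)\psi_{N,t}\|^2\le N(\cE_{N,X}(t)+1).
\]
For every $O$ we have $\|F_0(O)\varphi_0^{\otimes N}\|=\sqrt N\|q_0O\varphi_0\|$. Dividing \eqref{transport} by $\sqrt N$ and letting $N\to\infty$, we get $\|q_0O_0\varphi_0\|^2\le\cE_\infty$ and $\|q_0O_0^*\varphi_0\|^2\le\cE_\infty+1$. By \eqref{dual},
\[
\br{g,Su}=\br{q_0O_0^*\varphi_0,u}+\br{u,q_0O_0\varphi_0},
\]
and the last term is $\br{g,S^-u}$.
\end{proof}

In both applications, $\varphi_0$ is even under a lattice reflection while $g$ and $u$ are odd. The orthogonality conditions then hold automatically.

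\begin{proof}[Proof of Theorem \ref{thmLow}\textup{(i)}]
Put $E=e^{-tI(v)}$. Constants may depend on $d,\lambda,v$, and $t$ is large.

1. We choose a reflection $\cR$, an odd vector $u$ and a finite $\cR$-invariant set $X\subset\{|x_1|\ge vt+2\}$ such that
\begin{equation}\label{free}
\|\one_Xe^{itA}u\|\ge ct^{-1/2}E.
\end{equation}

If $v>2$, let $\cR$ change the sign of $x_1$, let $u=\delta_{e_1}-\delta_{-e_1}$, and let $j=\lceil vt\rceil+2$. The convolution kernel of $e^{itA}$ is $\prod_ki^{x_k}J_{x_k}(2t)$, where $J$ denotes the Bessel function. By the Bessel recursion, the norm of $e^{itA}u$ on each of the planes $x_1=\pm j$ is $(j/t)|J_j(2t)|$. Debye's formula \cite[\S\S10.19--10.20]{DLMF} states that $J_j(2t)\asymp t^{-1/2}e^{-tI(j/t)}$ for $j/t$ in compact subsets of $(2,\infty)$. So a large finite part of the two planes satisfies \eqref{free}.

If $v<2$ and $d=1$, keep $\cR$ and $u$, and take $X=\{vt+2\le|x|\le3t\}$. If $v<2$ and $d\ge2$, let $\cR$ exchange $x_1$ and $x_2$, and take $u=\delta_{e_1}-\delta_{e_2}$ and $X=[vt+2,3t]^d\cap\Z^d$. The distribution of $x/t$ under $|e^{itA}u|^2$ converges weakly to the image of $|\hat u(k)|^2dk$ under the group velocity $(2\sin k_j)_{j\le d}$. Since $\hat u\ne0$ almost everywhere, $\|\one_Xe^{itA}u\|\ge c$.

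In each case, let $g$ be the normalization of $\one_Xe^{itA}u$. Let $\mu$ attain the supremum defining $I(v)$, and put $w=e^{\mu|x_1|}$ and $\Omega=2\sinh\mu$. Then $|\br{g,y}|\le Ee^{-\Omega t}\|y\|_w$ for all $y\in\ell^2_w$.

2. Define
\[
B_t(f,u)=\int_0^te^{i(t-s)A}\bigl[(e^{isA}f)^2\,\overline{e^{isA}u}\,\bigr]ds.
\]
Then $B_t(f,u)=e^{i(t-\tau)A}B_\tau(f,u)+B_{t-\tau}(e^{i\tau A}f,e^{i\tau A}u)$. Take $\tau=t^{-2}$ and $f=|u|$, so that $f^2\bar u=u$. Lemma \ref{lemW}, with the weight placed on the factor $u$, gives
\[
B_t(f,u)-B_{t-\tau}(f+i\tau Af,e^{i\tau A}u)=\tau e^{itA}u+O(\tau^2te^{\Omega t})\quad\text{in }\ell^2_w.
\]
By \eqref{free}, one of the two terms on the left, which we denote by $B_{t'}(f',u')$, satisfies
\[
|\br{g,B_{t'}(f',u')}|\ge ct^{-5/2}E.
\]
Here $t'\le t$, $f'$ is even and supported in $\{|x|_\infty\le2\}$, $u'$ is odd, and $\|f'\|+\|u'\|_w\le C$.

3. Let $\eta=t^{-5/2}$. The Hartree solution with datum $\eta f'$ equals $\eta e^{isA}f'+O(\eta^3t)$ in $\ell^2$ for $s\le t$. Along it, \eqref{lin} reads $i\partial_su=-Au+\lambda(2|\varphi_s|^2u+\varphi_s^2\bar u)$, and the perturbation has norm $O(\eta^2)$ on $\ell^2_w$. The Dyson series gives
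\[
S^-(t',0)u'=-i\lambda\eta^2B_{t'}(f',u')+O(\eta^4t^2e^{\Omega t})\quad\text{in }\ell^2_w.
\]
Therefore
\begin{equation}\label{born}
|\br{g,S^-(t',0)u'}|\ge ct^{-15/2}E.
\end{equation}

4. We place the missing mass far away. Let $\varphi_0=\eta f'+a(\delta_y+\delta_{\cR y})$, where $\cR y\ne y$ and $a>0$ normalizes $\varphi_0$, and let $|y|\to\infty$ at fixed $t$. The solutions are bounded in $\ell^2$ and equicontinuous in time. Every pointwise limit solves \eqref{Hartree} with datum $\eta f'$, so by uniqueness they converge pointwise to the solution of Step 3. The multiplication operators in \eqref{lin} then converge strongly and boundedly, and hence so do the propagators.

Thus \eqref{born} persists, with a smaller $c$, for some $y$ with $\dist(X,\supp\varphi_0)\ge vt$. Lemma \ref{lemLow} completes the proof.
\end{proof}

For $v<2$ and $d\ge2$, the Euclidean ball circumscribed about the cube $X$ is at Euclidean distance $\sqrt d\,vt+O(1)$ from $\supp\varphi_0$, once $y$ is far enough away. This justifies Remark \ref{rem}(i).

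\section{Strong coupling and proof of Theorem \ref{thmLow}(ii)}\label{secLow2}

The antiunitary map $f(x)\mapsto(-1)^{x_1+\dots+x_d}\overline{f(x)}$ and its second quantization exchange the dynamics at couplings $\lambda$ and $-\lambda$. We may therefore assume $\lambda<0$. Let $\eps>0$ be small and $\omega=\eps^{-2}$. Substituting $\varphi=\sqrt{\omega/|\lambda|}\,\Phi$ turns \eqref{Hartree} into
\begin{equation}\label{NLS}
i\partial_t\Phi+A\Phi+\omega|\Phi|^2\Phi=0
\end{equation}
and leaves $S(t,s)$ unchanged. First variations $u,f$ of a solution $\Phi$, and the corresponding second variation $Z$, satisfy
\begin{equation}\label{var}
\mathcal Lu=0,\qquad\mathcal Lf=0,\qquad\mathcal LZ=-2\omega(\bar\Phi uf+\Phi\bar uf+\Phi u\bar f),
\end{equation}
where $\mathcal Lu=i\partial_tu+Au+\omega(2|\Phi|^2u+\Phi^2\bar u)$.

Let $D=\{0,-e_d\}$, and let $|x|_D$ be the graph distance from $x$ to $D$. Even and odd now refer to the reflection $x_d\mapsto-1-x_d$. We write $\pi(x)=(-1)^{x_2+\dots+x_d}$, with $\pi(x)=1$ if $d=1$. Constants $C$ depend only on $d$.

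\begin{proposition}\label{propWave}
For small $\eps$, equations \eqref{NLS} and \eqref{var} have solutions
\[
\Phi_t=e^{i\omega t}\phi,\quad u_t=e^{(\sigma+i\omega)t}\su,\quad f_t=i(y_1+e^{2i\omega t}y_2),\quad Z_t=ie^{\sigma t}(z_1+e^{2i\omega t}z_2),
\]
with real $\sigma=2/\eps+O(\eps)$. The functions $\phi,y_1,y_2$ are real and even, and $\su,z_1,z_2$ are odd. In $\ell^2$, $\phi$ depends continuously on $\eps$ and equals $\one_D+O(\eps^2)$. Moreover,
\[
|\phi(x)|+|\su(x)|\le C(C\eps^2)^{|x|_D},\qquad|y_k(x)|\le C^{|x|_D+1},\qquad|z_k(x)|\le C(C\eps)^{|x|_D}
\]
for $k=1,2$, and
\begin{equation}\label{tail}
\Bigl|\sum_{x:\,x_1=j}\pi(x)z_1(x)\Bigr|\ge\eps^4(\eps/3)^{j-1}\qquad\text{for all }j\ge1.
\end{equation}
\end{proposition}

The proof is in Appendix \ref{appB}. The unstable mode $u_t$ loses a factor $\eps^2$ per site, and on its own it would give only half of the optimal speed. We therefore add a small multiple of the wave $f_t$ to the condensate. Its interaction with $u_t$ produces $Z_t$, which grows equally fast but loses only a factor of order $\eps$ per site.

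\begin{proof}[Proof of Theorem \ref{thmLow}\textup{(ii)} assuming Proposition \ref{propWave}]
The quantity $\omega\|\phi\|^2=2\omega+O(1)$ is continuous in $\eps$. For large $|\lambda|$ we can thus choose $\eps$ with $\omega\|\phi\|^2=|\lambda|$. Normalized condensates then correspond to $\|\Phi_0\|=\|\phi\|$, and
\begin{equation}\label{sigmaasym}
\sigma\sim\sqrt{2|\lambda|},\qquad\frac{\sigma}{\log(1/\eps)}\sim\frac{\sqrt{8|\lambda|}}{\log|\lambda|}.
\end{equation}
Let $\vartheta=\delta/10$, let $\rho$ be a large integer, and let $t$ satisfy
\begin{equation}\label{time}
0\le t-(1+4\vartheta)\rho\,\frac{\log(1/\eps)}\sigma\le1.
\end{equation}
We use the weight $w(x)=\Lambda^{|x|_D}$ with $\Lambda=1/(\eps\log(1/\eps))$. Lemma \ref{lemW} applies to $w$ and $1/w$ with $\Omega\le d\Lambda=o(\sigma)$. The functions $\phi,\su,z_1,z_2$ belong to $\ell^2_w$. This space is a Banach algebra under pointwise multiplication, so the flow of \eqref{NLS} is smooth on it.

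We write $a\lesssim b$ if $a\le C_\eps\,\eps^{-o(1)\rho}b$, where $C_\eps$ and $o(1)$ are independent of $\rho$, and $o(1)\to0$ as $\eps\to0$. Thus $C^\rho$, $(\eps\Lambda)^{-\rho}$, $e^{o(\sigma)t}$ and all powers of $t$ are $\lesssim1$. We fix $\eps$ so small that the finitely many terms $o(1)$ below are small compared with $\vartheta$, and then let $\rho\to\infty$.

1. \emph{Propagators near the standing wave.} Let $\mathcal U$ be the convex set of even data with $\|\Phi_0-\phi\|_w\le\eps^2$. The mass and the energy $\br{\Phi,A\Phi}+\frac\omega2\|\Phi\|_{\ell^4}^4$ are conserved. For data in $\mathcal U$, the sums of $|\Phi_s|^2$ and of $|\Phi_s|^4$ over $\{x_d\ge0\}$ are therefore both $1+O(\eps^2)$ at all times. So one site of this half-space carries all but $O(\eps^2)$ of its mass, and by continuity that site is $0$.

An even function takes equal values at the two sites of $D$. Hence \eqref{form} holds on even functions with $\kappa=O(\eps^2)$. On all functions it holds with $\kappa=2+O(\eps^2)$. Lemma \ref{lemStrong} now gives, for $0\le s'\le s\le t$,
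\begin{equation}\label{Sbounds}
\|S(s,s')\|\lesssim e^{\sigma(s-s')},\qquad\|S(s,s')|_{\rm even}\|\lesssim1,
\end{equation}
as operators on $\ell^2$. By Lemma \ref{lemW}, $\|\Phi_s\|_w\lesssim1$. The last term of \eqref{lin} has $\ell^2_w$-norm at most $C\omega\|\Phi_s\|_w\|u_s\|$. A second use of Lemma \ref{lemW} shows that \eqref{Sbounds} also holds on $\ell^2_w$.

2. \emph{Dependence on the condensate.} Let $\cS(\Phi_0)$ be the operator $S(t,0)$ on $\ell^2_w$ along the solution with datum $\Phi_0$. We claim that its first two derivatives in even directions satisfy
\begin{equation}\label{derivs}
\|\cS'(\Phi_0)\|+\|\cS''(\Phi_0)\|\lesssim e^{\sigma t},\qquad\Phi_0\in\mathcal U.
\end{equation}
Indeed, each second or third derivative of the flow solves the linearized equation with zero datum and a source made of cubic products of $\Phi_s$ and lower derivatives. Derivatives in even directions only are even, so they are $\lesssim1$ by \eqref{Sbounds} and Duhamel's formula. If one direction is arbitrary and the others are even, then exactly one factor of each source term involves that direction. Induction on the order bounds such derivatives at time $s$ by $\lesssim e^{\sigma s}$. This proves \eqref{derivs}.

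3. \emph{Truncating the wave.} In this step all propagators are taken along the standing wave. Let $\tilde f_0=\one_{\{|x|_D\le\vartheta\rho\}}f_0$ and $\tilde f_s=S(s,0)\tilde f_0$. Then
\[
\|\tilde f_0\|_w\lesssim\eps^{-\vartheta\rho},\qquad\|f_0-\tilde f_0\|_{1/w}\lesssim\eps^{\vartheta\rho}.
\]
Write $f_s-\tilde f_s=U(s,0)(f_0-\tilde f_0)+r_s$. By Lemma \ref{lemW}, the first term is $\lesssim\eps^{\vartheta\rho}$ in $\ell^2_{1/w}$. The function $r_s$ solves \eqref{lin} with zero datum and an even source. This source is $\lesssim\eps^{\vartheta\rho}$ in $\ell^2$, because $\phi\in\ell^2_w$. Hence \eqref{Sbounds} gives $\|f_s-\tilde f_s\|_{1/w}\lesssim\eps^{\vartheta\rho}$ for $s\le t$.

The vector $\cS(\phi)Z_0+\cS'(\phi)[\tilde f_0]\su$ is the value at time $t$ of the solution to the last equation in \eqref{var}, with datum $Z_0$ and with $\tilde f$ in place of $f$. Since $\|abc\|_w\le\|a\|_w\|b\|_w\|c\|_{1/w}$, Duhamel's formula gives
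\begin{equation}\label{Zapprox}
\|\cS(\phi)Z_0+\cS'(\phi)[\tilde f_0]\su-Z_t\|_w\lesssim\eps^{\vartheta\rho}e^{\sigma t}.
\end{equation}

4. \emph{The condensate.} Let $\eta=\eps^{3\vartheta\rho}$ and
\[
\Phi_0=a\bigl(\one_{\{|x|_D\le4\vartheta\rho\}}\phi+\eta\tilde f_0\bigr),
\]
where $a>0$ is chosen so that $\|\Phi_0\|=\|\phi\|$. Since $\phi$ is real and $\tilde f_0$ is imaginary, $|a-1|\lesssim\eps^{4\vartheta\rho}$. Thus
\[
\|\Phi_0-\phi-\eta\tilde f_0\|_w\lesssim\eps^{4\vartheta\rho},\qquad\|\Phi_0-\phi\|_w\lesssim\eps^{2\vartheta\rho},
\]
and $\Phi_0\in\mathcal U$ for large $\rho$. Taylor's formula, \eqref{derivs} and \eqref{Zapprox} yield
\begin{equation}\label{Taylor}
\|\cS(\Phi_0)(\su+\eta Z_0)-u_t-\eta Z_t\|_w\lesssim\eps^{4\vartheta\rho}e^{\sigma t}.
\end{equation}

5. \emph{The observable.} Let $g$ be the normalized odd part of $\pi\one_{\{x_1=\rho,\ |x|_D\le2\rho\}}$, and let $X=\supp g$. For $d\ge2$ this function is already odd. We have $|x|_D\ge\rho$ on $X$ and $\dist(X,\supp\Phi_0)\ge(1-4\vartheta)\rho$.

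By \eqref{tail} and the decay of $z_1$, we have $|\br{g,z_1}|\gtrsim\eps^\rho$. The window \eqref{time} contains a full period of $e^{2i\omega t}$, so we can choose $t=t_\rho$ in it with $|\br{g,Z_t}|\ge e^{\sigma t}|\br{g,z_1}|$. On the other hand, $|\br{g,u_t}|\lesssim\eps^{2\rho}e^{\sigma t}$, and the remainder in \eqref{Taylor} contributes $\lesssim\eps^{(1+4\vartheta)\rho}e^{\sigma t}$ to the pairing with $g$. For large $\rho$ we conclude that
\[
|\br{g,\cS(\Phi_0)(\su+\eta Z_0)}|\gtrsim\eps^{(1+3\vartheta)\rho}e^{\sigma t}\ge\eps^{-\vartheta\rho}.
\]
The vector $\su+\eta Z_0$ is odd and bounded in $\ell^2$. Lemma \ref{lemLow} therefore gives
\[
\cE\bigl((1-4\vartheta)\rho,\,t_\rho\bigr)\ge\eps^{-\vartheta\rho}\qquad\text{for all large }\rho.
\]
The times $t_\rho$ have bounded gaps, and $\cE$ is monotone in both arguments. Hence $\cE(vt,t)\ge e^{ct}$ for all large $t$ whenever
\[
v<\frac{1-4\vartheta}{1+4\vartheta}\,\frac\sigma{\log(1/\eps)}.
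\]
By \eqref{sigmaasym}, this covers the stated range of $v$.
\end{proof}

For $d\ge2$, the finite set $X$ lies in the plane $x_1=\rho$, while $\supp\Phi_0\subset\{x_1\le4\vartheta\rho\}$. So $X$ is contained in a large Euclidean ball at distance at least $(1-4\vartheta)\rho-1$ from the condensate. Also $\|\Phi_0\|_{\ell^1}\le C\|\Phi_0\|_w\le C$. This justifies Remark \ref{rem}(ii).

\appendix

\section{Proof of Lemma \ref{lemQ}}\label{appA}

We omit the time variable. Let $l\in\{1,2\}$, and let $K$ be a bounded $l$-particle operator with $p^{(j)}Kp^{(j)}=0$ for each $j\le l$. Let $\widehat K$ be the sum of its copies over all ordered $l$-tuples of distinct particles. We claim that
\begin{equation}\label{centered}
\|\widehat K\xi\|\le Cn^{l/2}\|K\|\,\|(\cN+1)^{l/2}\xi\|,\qquad\xi\in\cH_n.
\end{equation}
Insert $1=p+q$ in every slot on both sides of $K$. In a nonzero term $\Pi'K\Pi$, the numbers $a',a$ of factors $q$ in $\Pi',\Pi$ satisfy $a+a'\ge l$. The corresponding part of $\widehat K$ maps the eigenspace $\cN=k$ into the eigenspace $\cN=k'$, where $k'=k+a'-a$. For unit vectors $\xi,\xi'$ in these spaces, symmetry gives $\|\Pi\xi\|^2\le(k/n)^a$ and $\|\Pi'\xi'\|^2\le(k'/n)^{a'}$. The matrix element is thus at most
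\[
n^l\|K\|\bigl(\max(k,k')/n\bigr)^{l/2}\le n^{l/2}(k+2)^{l/2}\|K\|.
\]
Different $k$ have orthogonal images, and \eqref{centered} follows.

Write $\tilde O=O-\br O$. Then $F(O)=\dG(\tilde O)-(N-n)\br O$, and \eqref{centered} with $l=1$ gives the first estimate.

For the second, let $C_x=i[P_x,O]$. The operator $\sum_xP_x\otimes C_x=i[\sum_xP_x\otimes P_x,1\otimes O]$ has norm at most $2\|O\|$. Subtracting the expectation in one slot at most doubles the norm. Hence $K=\sum_x\tilde P_x\otimes\tilde C_x$ has norm at most $8\|O\|$, and \eqref{centered} applies to it. Expanding the anticommutators gives $Q(O)=2\widehat K+\dG(B)+c$, where $|c|\le C\|O\|$ and $B$ is a linear combination, with bounded coefficients, of
\[
\sum_x\{P_x,C_x\}=0,\qquad i[|\varphi|^2,O],\qquad\sum_x\br{C_x}P_x,\qquad\br{i[|\varphi|^2,O]}.
\]
Each of these has norm at most $2\|O\|$. So $\|\dG(B)\|\le CN\|O\|$, and the lemma follows.\qed

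\section{Proof of Proposition \ref{propWave}}\label{appB}

Steps 1 and 2 are the standard construction of \cite{MA,PKF}. We repeat it because we need the expansions. We shall use the following fact, which is proved by iteration: if $y$ is bounded and $|y(x)|\le a\max_{x'\sim x}|y(x')|$ for all $x\notin D$, then $|y(x)|\le a^{|x|_D}\|y\|_{\ell^\infty}$.

\medskip
1. \emph{The standing wave.} The equation is $\phi^3-\phi+\eps^2A\phi=0$. At $\eps=0$ it has the solution $\one_D$, with invertible linearization $3\one_D-1$. The implicit function theorem gives a real even solution $\phi=\one_D+O(\eps^2)$ in $\ell^2$, analytic in $\eps^2$. Writing the equation as $(1-\phi^2)\phi=\eps^2A\phi$, we obtain the stated decay and
\begin{equation}\label{phiexp}
\phi(0)^2=1-\eps^2+O(\eps^4),\qquad\phi(e_1)=\eps^2+O(\eps^4).
\end{equation}

2. \emph{The unstable mode.} The equation $\mathcal Lu=0$ becomes
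\begin{equation}\label{ueq}
(1-i\sigma\eps^2)\su=\eps^2A\su+\phi^2(2\su+\bar\su).
\end{equation}
Write $\su=\eps\mathsf a+i\mathsf b$ with $\mathsf a,\mathsf b$ real, and put $L_+=3\phi^2-1+\eps^2A$ and $L_-=\phi^2-1+\eps^2A$. Then \eqref{ueq} is equivalent to $L_+\mathsf a=\sigma\eps\,\mathsf b$ and $L_-\mathsf b=-\sigma\eps^3\mathsf a$.

At $\eps=0$ we have $L_+L_-=\one_{D^c}$. On odd functions this operator has the simple isolated eigenvalue $0$, with eigenvector $\mathsf s=\delta_0-\delta_{-e_d}$. By \eqref{phiexp}, the perturbed eigenvalue, which is real, equals
\[
\tfrac12\br{L_+\mathsf s,L_-\mathsf s}+O(\eps^4)=-4\eps^2+O(\eps^4).
\]
Write it as $-\sigma^2\eps^4$ with $\sigma=2/\eps+O(\eps)$. Let $\mathsf b=\mathsf s+O(\eps^2)$ be a real eigenvector, and set $\mathsf a=\sigma\eps L_+^{-1}\mathsf b=\mathsf s+O(\eps^2)$. This solves \eqref{ueq}, and the equation implies the stated decay. We have
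\begin{equation}\label{uexp}
\su(0)=i+\eps+O(\eps^2),\qquad\re\su=\eps\,\mathsf s+O(\eps^3).
\end{equation}
Evaluating \eqref{ueq} at $e_1$ gives
\begin{equation}\label{uexp2}
\su(e_1)=\eps^2\frac{i+\eps}{1-2i\eps}+O(\eps^4)=i\eps^2-\eps^3+O(\eps^4).
\end{equation}

3. \emph{The wave $f$.} The equation $\mathcal Lf=0$ becomes
\begin{equation}\label{yeq}
\eps^2Ay_1+\phi^2(2y_1-y_2)=0,\qquad-2y_2+\eps^2Ay_2+\phi^2(2y_2-y_1)=0.
\end{equation}
We work with real even functions and the norm $\sup_x(2d)^{-|x_1+1/2|}|y(x)|$. Let $Gb$ be the solution of $Ay=b$ that vanishes on the planes $x_1=0$ and $x_1=-1$; these planes contain $D$. It is determined plane by plane, and induction gives $\|G\|\le1$. Also $(G\one_D)(e_1)=1$.

Put $y_2=\eps^2y$ and $c=\phi(0)^{-2}\bigl(2\eps^{-2}(\phi(0)^2-1)+(Ay)(0)\bigr)$. Consider the system
\begin{align*}
y&=\one_D+\one_{D^c}\frac{\eps^2Ay-\eps^{-2}\phi^2y_1}{2-2\phi^2},\\
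y_1&=\eps^4c\one_D+G\bigl[\one_D+(\phi^2-\one_D)y-2\eps^{-2}\phi^2(\one_{D^c}y_1+\eps^4c\one_D)-\eps^4cA\one_D\bigr].
\end{align*}
A solution has $y=1$ and $y_1=\eps^4c$ on $D$, and substitution shows that it solves \eqref{yeq}. Since $\phi^2=O(\eps^4)$ off $D$, the right side is $(\one_D,G\one_D)$ plus an affine map whose constant and linear parts are $O(\eps^2)$. The contraction principle gives a solution with the stated growth, and
\begin{equation}\label{yexp}
y_1(0)=O(\eps^4),\quad y_2(0)=\eps^2,\quad y_1(e_1)=1+O(\eps^2),\quad y_2(x)=O(\eps^4)\text{ if }|x|_D=1.
\end{equation}

4. \emph{The second variation.} The last equation in \eqref{var} becomes
\begin{align}
i\sigma\eps^2z_1+\eps^2Az_1+\phi^2(2z_1-\bar z_2)+b_1&=0,&b_1&=2\phi(2y_1\re\su-y_2\su),\label{z1}\\
(i\sigma\eps^2-2)z_2+\eps^2Az_2+\phi^2(2z_2-\bar z_1)+b_2&=0,&b_2&=2\phi(2y_2\re\su-y_1\su).\label{z2}
\end{align}
The sources are odd and satisfy $|b_k(x)|\le C(C\eps^4)^{|x|_D}$. By \eqref{phiexp}, \eqref{uexp}, \eqref{uexp2} and \eqref{yexp}, we have $b_1=O(\eps^5)$ off $D$, and
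\[
b_1(0)=-2i\eps^2+O(\eps^3),\qquad b_2(0)=4\eps^3+O(\eps^4),\qquad b_1(e_1)=-4\eps^5+O(\eps^6).
\]

Divide \eqref{z1} by $\eps$ at the sites outside $D$. Up to an error $O(\eps)$ in the operator norm on $\ell^\infty$, the real-linear part of the system is then
\[
(z_1,z_2)\mapsto(2z_1-\bar z_2,\,-\bar z_1)\ \text{ on }D,\qquad(z_1,z_2)\mapsto(2iz_1,\,-2z_2)\ \text{ off }D.
\]
So it has a uniformly bounded inverse, and the system has a unique bounded solution, which is odd.

The pair $(0,\one_D\bar b_1)$ solves the rescaled system up to $O(\eps^4)$. The only terms of order $\eps^3$ occur in \eqref{z2} on $D$, and they cancel:
\[
i\sigma\eps^2\,\overline{b_1(0)}+b_2(0)=2i\eps\cdot2i\eps^2+4\eps^3+O(\eps^4)=O(\eps^4).
\]
Hence $z_1=O(\eps^4)$ and $z_2=\one_D\bar b_1+O(\eps^4)$ in $\ell^\infty$. Equation \eqref{z1} at $e_1$ now reads $i\sigma\eps^2z_1(e_1)=4\eps^5+O(\eps^6)$, so
\begin{equation}\label{zlead}
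z_1(e_1)=-2i\eps^4+O(\eps^5).
\end{equation}

Let $M_l$ be the supremum of $|z_1|+|z_2|$ over $\{|x|_D\ge l\}$. Then $M_1=O(\eps^4)$, and the equations give $M_l\le C\eps M_{l-1}+\eps^{-1}(C\eps^4)^l$ for $l\ge2$. By induction,
\begin{equation}\label{zdecay}
M_l\le C^l\eps^{l+3},\qquad l\ge1,
\end{equation}
which implies the stated decay.

\medskip
5. \emph{The tail.} Let $a_j=\sum_{x_1=j}\pi(x)z_1(x)$ for $j\ge0$. In the plane $x_1=1$, the sites adjacent to $D$ are $e_1$ and, if $d\ge2$, $e_1-e_d$. They contribute equally to $a_1$. Thus \eqref{zlead} and \eqref{zdecay} give $|a_1|\ge2\eps^4-O(\eps^5)$.

Summing \eqref{z1} against $\pi$ over a plane, we find for $j\ge1$
\[
a_{j+1}+a_{j-1}-(2d-2-i\sigma)a_j=r_j,\qquad|r_j|\le\eps^{-2}(C\eps^4)^j.
\]
Let $\zeta$ be the smaller root of $\zeta+\zeta^{-1}=2d-2-i\sigma$, so that $|\zeta|=\eps/2+O(\eps^2)$. The bounded sequence $c_j=a_{j+1}-\zeta a_j$ satisfies $c_j=\zeta c_{j+1}-\zeta r_{j+1}$. Iterating, we get $|c_j|\le C\eps^{-1}(C\eps^4)^{j+1}$. Therefore
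\[
\zeta^{1-j}a_j=a_1+\sum_{k=1}^{j-1}\zeta^{-k}c_k=a_1+O(\eps^6)
\]
uniformly in $j\ge1$. This proves \eqref{tail}.\qed

\begin{thebibliography}{BDFGL26}

\bibitem[AKS13]{AKS} G.~Ben Arous, K.~Kirkpatrick and B.~Schlein. A central limit theorem in many-body quantum dynamics. \emph{Commun. Math. Phys.} 321 (2013), 371--417.

\bibitem[BDFGL26]{BDFGL} S.~Breteaux, C.~Dietze, J.~Faupin, V.~Grasselli and J.~Lee. Propagation estimates for the many-body boson star equation. arXiv:2610.36388.

\bibitem[CJWW24]{CJWW} C.~Cedzich, A.~Joye, A.~H.~Werner and R.~F.~Werner. Exponential tail estimates for quantum lattice dynamics. arXiv:2408.02108.

\bibitem[CT73]{CT} J.~M.~Combes and L.~Thomas. Asymptotic behaviour of eigenfunctions for multiparticle Schr\"odinger operators. \emph{Commun. Math. Phys.} 34 (1973), 251--270.

\bibitem[DLMF]{DLMF} \emph{NIST Digital Library of Mathematical Functions}, Chapter 10.

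\bibitem[EL26]{EL} A.~Elgart and M.~Lemm. Lieb--Robinson bounds for Bose--Hubbard Hamiltonians via path expansions. arXiv:2611.02263.

\bibitem[ES09]{ES} L.~Erd\H os and B.~Schlein. Quantum dynamics with mean field interactions: a new approach. \emph{J. Stat. Phys.} 134 (2009), 859--870.

\bibitem[FLS22]{FLS} J.~Faupin, M.~Lemm and I.~M.~Sigal. On Lieb--Robinson bounds for the Bose--Hubbard model. \emph{Commun. Math. Phys.} 394 (2022), 1011--1037.

\bibitem[LNSS15]{LNSS} M.~Lewin, P.~T.~Nam, S.~Serfaty and J.~P.~Solovej. Bogoliubov spectrum of interacting Bose gases. \emph{Comm. Pure Appl. Math.} 68 (2015), 413--471.

\bibitem[LR25]{LR} M.~Lemm and S.~Rademacher. Out-of-time-ordered correlators of mean-field bosons via Bogoliubov theory. \emph{Quantum} 9 (2025), 1587.

\bibitem[LRZ24]{LRZ} M.~Lemm, S.~Rademacher and J.~Zhang. Local enhancement of the mean-field approximation for bosons. arXiv:2412.13868.

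\bibitem[MA94]{MA} R.~S.~MacKay and S.~Aubry. Proof of existence of breathers for time-reversible or Hamiltonian networks of weakly coupled oscillators. \emph{Nonlinearity} 7 (1994), 1623--1643.

\bibitem[Pic11]{Pic} P.~Pickl. A simple derivation of mean field limits for quantum systems. \emph{Lett. Math. Phys.} 97 (2011), 151--164.

\bibitem[PKF05]{PKF} D.~E.~Pelinovsky, P.~G.~Kevrekidis and D.~J.~Frantzeskakis. Stability of discrete solitons in nonlinear Schr\"odinger lattices. \emph{Physica D} 212 (2005), 1--19.

\bibitem[RS09]{RS} I.~Rodnianski and B.~Schlein. Quantum fluctuations and rate of convergence towards mean field dynamics. \emph{Commun. Math. Phys.} 291 (2009), 31--61.

\bibitem[SHOE11]{SHOE} N.~Schuch, S.~K.~Harrison, T.~J.~Osborne and J.~Eisert. Information propagation for interacting-particle systems. \emph{Phys. Rev. A} 84 (2011), 032309.

\bibitem[SK05]{SK} A.~Stefanov and P.~G.~Kevrekidis. Asymptotic behaviour of small solutions for the discrete nonlinear Schr\"odinger and Klein--Gordon equations. \emph{Nonlinearity} 18 (2005), 1841--1857.

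\bibitem[SW24]{SW} I.~M.~Sigal and X.~Wu. On propagation of information in quantum mechanics and maximal velocity bounds. arXiv:2409.01473.

\bibitem[vS03]{vS} W.~van Saarloos. Front propagation into unstable states. \emph{Phys. Rep.} 386 (2003), 29--222.

\end{thebibliography}

\end{document}
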